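# A short proof of the uniqueness of bubbling solutions of singular mean field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartolucci, Yang and Zhang proved that, under nondegeneracy conditions, a solution of the singular mean field equation that bubbles at regular points and non-quantized sources is determined by its parameter and its blow-up set. We give a short proof that treats all configurations at once. From blow-up analysis it uses only the classical fact that a solution differs from a standard bubble by a bounded amount. One inequality for the difference of two densities replaces all higher-order expansions.

## 1. Introduction

### 1.1. The theorem

Let $(M,g)$ be a closed Riemann surface of area one, with area element $dV$. Let $h\in C^3$ be positive, and let $\alpha:M\to(-1,\infty)$ vanish outside a finite set of *sources*. We consider

$$
\Delta_g\nu+\rho\Big(\frac{he^\nu}{\int_M he^\nu dV}-1\Big)=4\pi\sum_q\alpha(q)(\delta_q-1),\qquad \int_M\nu\,dV=0,
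$$

where $\rho>0$. The last condition fixes the free additive constant. We also allow $M$ to be a bounded planar domain with $C^2$ boundary, with $0<h\in C^3(\overline M)$. In that case the two terms $-1$ are deleted, and the side condition is $\nu|_{\partial M}=0$.

Let $G$ be the Green function of $-\Delta_g$, with zero mean or zero boundary values respectively. For a measure $\eta$ write $G\eta=\int G(\cdot,y)\,\eta(dy)$. Put

$$
w=\nu+4\pi\sum_q\alpha(q)G(\cdot,q),\qquad H=he^{-4\pi\sum_q\alpha(q)G(\cdot,q)},\qquad t=\frac{\rho}{\int_MHe^w dV}.
$$

As usual $w\in H^1$, so $w$ is continuous, and $C^1$ away from the sources. The measure $\omega=tHe^wdV$ satisfies $w=G\omega$. Both problems therefore become

$$
\omega=tHe^{G\omega}dV,\qquad \omega(M)=\rho. \tag{1}
$$

A sequence of solutions with bounded $\rho_k$ *bubbles at* $\mathbf p=\{p_1,\dots,p_m\}\subset M$ if $w_k+\log t_k$ is bounded above outside every neighbourhood of $\mathbf p$, and its supremum over every neighbourhood of each $p_j$ tends to $+\infty$. Write $\alpha_j=\alpha(p_j)$. We assume throughout that

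$$
\alpha_j\notin\mathbb Z\quad(j\le\tau),\qquad \alpha_j=0\quad(j>\tau)
$$

for some $0\le\tau\le m$. The points with $j>\tau$ are called *regular*. Set

$$
\beta_j=1+\alpha_j,\quad \beta=\max_j\beta_j,\quad \omega_*=8\pi\sum_j\beta_j\delta_{p_j},\quad \rho_*=\omega_*(M),\quad \Phi=G\omega_* .
$$

Fix a conformal coordinate $z$ centred at each $p_j$, and let $B_j=\{|z|\le r_0\}$ and $B=\bigcup_jB_j$. Take $r_0$ so small that the discs $3B_j$ are disjoint and contain no source except possibly their centres. In $3B_j$ write $H\,dV=|z|^{2\alpha_j}h_j(z)\,dz$, where $dz$ is Lebesgue measure and $0<h_j\in C^3$.

Let $G_{jj}(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$ be the smooth regular part of $G$ in this chart, and let $G_{ji}=G$ for $i\ne j$. Define

$$
f_j=\log h_j+8\pi\sum_i\beta_iG_{ji}(\cdot,p_i),\qquad\text{so that}\qquad He^\Phi dV=|z|^{-2\beta_j-2}e^{f_j}dz\quad\text{in }3B_j .
$$

The hypotheses involve three quantities. The first is

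$$
f^*(x_{\tau+1},\dots,x_m)=\sum_{j>\tau}\Big(\log h_j(x_j)+8\pi\sum_{i\le\tau}\beta_iG(x_j,p_i)\Big)+4\pi\sum_{i,j>\tau}G_{ji}(x_j,x_i).
$$

The second is

$$
L=\sum_{j:\,\beta_j=\beta}e^{f_j(0)/\beta}\Delta f_j(0)\quad\text{if }\beta\ge1,\qquad L=0\quad\text{if }\beta<1 .
$$

The third is needed only when $\beta\le 1$ and $L=0$. Let

$$
\mathcal D(r_1,\dots,r_m)=\int_{M\setminus\bigcup_j\{|z|<r_j\}}He^\Phi dV-\sum_j\frac{\pi}{\beta_j}e^{f_j(0)}r_j^{-2\beta_j}.
$$

Then $D$ is the limit of $\mathcal D$ as $r\to0$, with $r_j=r$ for $j\le\tau$ and $r_j=r(8e^{f_j(0)})^{1/2}$ for $j>\tau$. The limit exists by (17) below.

**Theorem.** *Assume that the Hessian $\nabla^2f^*(p_{\tau+1},\dots,p_m)$ is invertible if $\tau<m$, and that one of the following holds:*

- **(I)** $\beta>1$ *and* $L\ne0$;
- **(II)** $\beta=1$ *and* $L\neq0$;
- **(III)** $\beta\le1$, $L=0$ *and* $D\ne0$.

*If two sequences of solutions $\nu_k,\nu_k'$ have the same parameters $\rho_k$ and both bubble at $\mathbf p$, then $\nu_k=\nu_k'$ for all large $k$.*

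Case (I) on a closed surface is the main theorem of Bartolucci, Yang and Zhang [BYZ, Theorem 1.1]. Cases (II) and (III) give their Theorem 1.2, and the planar case gives their Theorems 1.3 and 1.4.

To compare notation, take a chart on a closed surface with $dV=dz$ at $p_j$. Then $e^{f_j(0)}=h_j(p_j)e^{G_j^*(p_j)}$ in the notation of [BYZ], and

$$
\Delta f_j(0)=\Delta_g\log h(p_j)+\rho_*-N^*-2K_g(p_j),\qquad N^*=4\pi\sum_q\alpha(q),
$$

where $K_g$ is the Gauss curvature. So $L$ is the quantity $L(\mathbf p)$ as written in [WZh]. The introduction of [BYZ] prints $h$ in place of $h_j$ and sums $N^*$ over the blow-up points. Their proof uses the full local weights, including the Green factors of the sources, and we read their hypotheses in that sense.

### 1.2. Previous work

Following Lin and Yan [LY], Bartolucci, Jevnikar, Lee and Yang [BJLY1] proved uniqueness when all blow-up points are regular. Positive sources were treated in [BJLY2] and by Wu and Zhang [WZh], under an extra critical point condition at the sources and restrictions on the configuration.

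These restrictions were removed in [BYZ]. That proof uses fourth-order expansions at each of the three kinds of blow-up point, new vanishing estimates at regular points, and several bootstrap arguments.

Wu and Zou [WZo] later gave a simpler proof for $\beta\le1$. They use and sharpen the expansions of [BYZ], and quote case (I) from there. I know of no earlier simplification of case (I).

### 1.3. What is new

The contribution is the proof. Its main step is the inequality

$$
\Big|\int\psi\,(\omega-\omega')\Big|\le C\|\psi\|_{C^2}\int d^2\,|\omega-\omega'|
$$

for two bubbling solutions, where $d$ is the distance to the bubble centres. It says that second moments control the differences of local masses and of centres of mass. It follows from one exact identity and the invertibility of a triangular linear map on $\mathbb R^{3m}$.

Second moments can be computed from the leading profile alone. We therefore need no correction terms to the bubbles and no bootstrap. We use no lemma of [BYZ], and we do not use the sharp estimates of Chen and Lin [CL1, CL2]. The leading term of their formula for $\rho_k-\rho_*$ comes out of the argument.

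Two ideas are borrowed. The exact identity is the symmetrization of the Green kernel, known from the Euler equation [S] and used for mean field equations by Ohtsuka and Suzuki [OS]. Rescaling a normalized difference of solutions is the scheme of [LY, BJLY1].

## 2. Preliminaries

We drop the index $k$. Limits refer to $k\to\infty$, estimates hold for large $k$, and constants are independent of $k$. In a chart, $\omega(z)$ is the density of $\omega$ with respect to $dz$. Let

$$
U_j(y)=\frac{8\beta_j^2|y|^{2\beta_j-2}}{(1+|y|^{2\beta_j})^2},\qquad Z_j(y)=\frac{|y|^{2\beta_j}-1}{|y|^{2\beta_j}+1}.
$$

We use the following classical description of a single bubbling sequence.

**(P1)** $\omega\rightharpoonup\omega_*$, and $G\omega\to\Phi$ uniformly outside every neighbourhood of $\mathbf p$.

**(P2)** There are scales $\varepsilon_j\to0$ and centres $a_j\to p_j$, with $a_j=p_j$ for $j\le\tau$, such that the ratio
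$$\varepsilon_j^2\,\omega(a_j+\varepsilon_jy)/U_j(y)$$
lies in $[1/C,C]$ whenever $a_j+\varepsilon_jy\in B_j$, and tends to $1$ uniformly for bounded $y$.

Statement (P1) is concentration and quantization [BM, LS, Li, BT1, BMo]. The two-sided bound in (P2) is due to [Li] for $\alpha_j=0$, to [BCLT] for $\alpha_j>0$, and to [BT2] for $\alpha_j<0$. The limit is identified by the classification of entire solutions [ChLi, PT]. These facts are also the starting point of [BYZ] and [WZo].

Comparing (P1) and (P2) on $\partial B_j$ gives $\varepsilon_j^{2\beta_j}\asymp t\to0$. Also $\omega\asymp tH\,dV$ outside $B$.

For $j>\tau$, dominated convergence gives $\int_{B_j}(z-a_j)\,\omega=o(\varepsilon_j)$. Moving such a centre by $o(\varepsilon_j)$ preserves (P2). We may therefore take it to be the centre of mass:

$$
\int_{B_j}(z-a_j)\,\omega=0\qquad(j>\tau). \tag{2}
$$

Put

$$
d(x)=\min_j\operatorname{dist}(x,a_j),\qquad \ell=\log(1/t),\qquad \Lambda=t^{1/\beta}+t\ell .
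$$

Integrating the bounds above gives

$$
\int_{B_j}d^2\omega\le\begin{cases}Ct^{1/\beta_j},&\beta_j>1,\\ Ct\ell,&\beta_j\le1,\end{cases}\qquad \omega(M\setminus B)\le Ct,\qquad \int_Md^2\omega\le C\Lambda. \tag{3}
$$

Fix $0<\gamma<\min(1,2\min_j\beta_j)$ and set

$$
\theta(x)=\sum_j\Big(\frac{\varepsilon_j}{\operatorname{dist}(x,a_j)}\Big)^{\gamma}.
$$

We have $\Lambda\ell\le Ct^{\gamma/(2\beta)}\le C\theta$ and $|G(\cdot,a_j)|\le C(\ell+\theta)$ on $M$. Hence

$$
\Lambda\,(1+|G(\cdot,a_j)|)\le C\theta . \tag{4}
$$

**Lemma 1.** *For $x\in M\setminus\{a_1,\dots,a_m\}$,*

$$
\int_{B_j}|G(x,y)-G(x,a_j)|\,\omega(dy)\le C\theta(x),\qquad \int_{M\setminus B}|G(x,y)|\,\omega(dy)\le Ct .
$$

*Proof.* The second bound holds because $H\in L^p$ for some $p>1$.

In the first bound, the integrand is $O(|y-a_j|^\gamma)$, apart from the term $\frac1{2\pi}\big|\log\frac{|x-y|}{|x-a_j|}\big|$ when $x\in2B_j$. Since $|y|^\gamma U_j\in L^1$, the former part contributes $O(\varepsilon_j^\gamma)$. After scaling, it remains to show

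$$
\int_{\mathbb R^2}\Big|\log\frac{|x-y|}{|x|}\Big|\,U_j(y)\,dy\le C|x|^{-\gamma}.
$$

Where $|y-x|\ge|x|/2$, the logarithm is $O(|y|^\gamma/|x|^\gamma)$. On the disc $|y-x|<|x|/2$ we have $U_j\le C|x|^{-2-\gamma}$, and the modulus of the logarithm has integral $C|x|^2$. ∎

The next lemma is well known (see [CL1, CL2]). We include the proof.

**Lemma 2.** *The bounded solutions of $\Delta\phi+U_j\phi=0$ on $\mathbb R^2$ are $bZ_j+\frac{\mathbf e\cdot y}{1+|y|^2}$, with $b\in\mathbb R$ and $\mathbf e\in\mathbb R^2$, where $\mathbf e=0$ if $j\le\tau$.*

*Proof.* In the variable $s=\beta_j\log|y|$, the $n$-th Fourier coefficient of $\phi$ solves
$$\phi_n''+2\operatorname{sech}^2(s)\,\phi_n=\mu^2\phi_n,\qquad \mu=|n|/\beta_j.$$
If $\mu\ne0,1$, a basis of solutions is $e^{\pm\mu s}(\mu\mp\tanh s)$, and no nonzero combination is bounded. If $\mu=0$, a basis is $\tanh s$ and $s\tanh s-1$. If $\mu=1$, which occurs only for $j>\tau$, a basis is $\operatorname{sech}s$ and $\sinh s+s\operatorname{sech}s$. In each of the last two cases only multiples of the first function are bounded. ∎

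## 3. The moment inequality

A *test function* is a bounded Borel function on $M$ whose restriction to $B$ is $C^2$. It may jump across $\partial B$. For a finite signed measure $\eta$ define

$$
\|\eta\|=\sup\Big\{\int\psi\,\eta:\ \sup_M|\psi|+\|\psi\|_{C^2(B)}\le1\Big\}.
$$

By (P1), $\|\omega-\omega_*\|\to0$.

In this section $\omega'$ is either a second sequence bubbling at $\mathbf p$, or the measure $\omega_*$ with centres $a_j'=p_j$. We write

$$
\eta=\omega-\omega',\qquad \delta=\max_j|a_j-a_j'|\to0 .
$$

### 3.1. An exact identity

Fix smooth cutoffs $\chi_j$ equal to $1$ on $2B_j$ and supported in the interior of $3B_j$. Let $\mathcal X$ be the $3m$-dimensional real space of vector fields that vanish outside $\bigcup_j3B_j$ and are given in $3B_j$, in complex notation, by

$$
X=\begin{cases}\chi_j\,(\lambda_jz+v_jz^2),&j\le\tau,\\ \chi_j\,(\lambda_jz+v_j),&j>\tau,\end{cases}\qquad \lambda_j\in\mathbb R,\quad v_j\in\mathbb C=\mathbb R^2 .
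$$

Fix a norm $|\cdot|_{\mathcal X}$ on this space. Define

$$
A_X=\operatorname{div}_gX+X\cdot\nabla\log H,\qquad K_X(x,y)=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y).
$$

In the $j$-th chart,

$$
\begin{aligned}
A_X&=\operatorname{div}X+2\alpha_j\operatorname{Re}(X/z)+X\cdot\nabla\log h_j,\\
K_X&=-\frac1{2\pi}\operatorname{Re}\frac{X(x)-X(y)}{x-y}+X(x)\cdot\nabla_xG_{jj}+X(y)\cdot\nabla_yG_{jj}.
\end{aligned}\tag{5}
$$

Thus $A_X$ is a test function. The difference quotient in (5) is bounded, and it is a polynomial on $2B_j\times2B_j$. This defines $K_X(x,x)$ for $x\in B$, and we put $K_X=0$ on the rest of the diagonal.

It follows that $K_X$ is bounded and symmetric, and that its derivatives with respect to variables lying in $B$ are bounded. So $\int K_X(\cdot,y)\,\eta_2(dy)$ is a test function of norm at most $C|X|_{\mathcal X}\|\eta_2\|$, and

$$
\Big|\iint K_X\,\eta_1\otimes\eta_2\Big|\le C|X|_{\mathcal X}\|\eta_1\|\,\|\eta_2\| \tag{6}
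$$

for all finite signed measures $\eta_1,\eta_2$.

Every solution of (1) satisfies

$$
P_X(\omega):=\int A_X\,\omega+\frac12\iint K_X\,\omega\otimes\omega=0 . \tag{7}
$$

To see this, integrate
$$\operatorname{div}_g(tHe^{G\omega}X)\,dV=(A_X+X\cdot\nabla G\omega)\,\omega$$
over $M$ and symmetrize the double integral. Near a source $p_j$ we have $|X|H=O(|z|^{2\beta_j-1})$. So the flux through small circles tends to zero. Also $|X|H\in L^p$ for some $p>2$, which justifies Fubini's theorem.

Introduce the test function

$$
T_X=A_X+\int K_X(\cdot,y)\,\omega_*(dy),
$$

which does not depend on $k$. Since $P_X$ is quadratic,

$$
P_X(\omega)-P_X(\omega')=\int T_X\,\eta+\frac12\iint K_X\,(\omega+\omega'-2\omega_*)\otimes\eta .
$$

Taking $\omega'=\omega_*$ and letting $k\to\infty$ shows that $P_X(\omega_*)=0$. The left side therefore vanishes for both choices of $\omega'$, and (6) gives

$$
\Big|\int T_X\,\eta\Big|\le C|X|_{\mathcal X}\big(\|\omega-\omega_*\|+\|\omega'-\omega_*\|\big)\,\|\eta\| . \tag{8}
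$$

For $X=\chi_jv_j$ with $j>\tau$, formula (5) gives $P_X(\omega_*)=8\pi\,v_j\cdot\nabla f_j(0)$. We recover the familiar condition

$$
\nabla f_j(0)=0\qquad(j>\tau). \tag{9}
$$

### 3.2. Prescribing the values and gradients of $T_X$

By (5), in $B_j$ we have

$$
T_X=-2\beta_j\lambda_j-2\alpha_j\operatorname{Re}(v_jz)+X\cdot\nabla f_j+8\pi\sum_{i>\tau}v_i\cdot\nabla_yG_{ji}(z,p_i). \tag{10}
$$

**Lemma 3.** *The linear map $J:X\mapsto\big(T_X(p_j),\nabla T_X(p_j)\big)_{j=1}^m$ is an isomorphism from $\mathcal X$ to $\mathbb R^{3m}$.*

*Proof.* Let $\mathbf v=(v_i)_{i>\tau}$. For $j>\tau$, (9) and (10) give

$$
\nabla T_X(p_j)=\nabla^2f_j(0)v_j+8\pi\sum_{i>\tau}\nabla_x\nabla_yG_{ji}(p_j,p_i)v_i=(\nabla^2f^*\,\mathbf v)_j .
$$

Suppose $JX=0$. Since the Hessian is invertible, $\mathbf v=0$. Now (10) gives $T_X(p_j)=-2\beta_j\lambda_j$, so all $\lambda_j$ vanish. Finally, for $j\le\tau$ we get $T_X=-2\alpha_j\operatorname{Re}(v_jz)+O(|z|^2)$. As $\alpha_j\ne0$, this forces $v_j=0$. ∎

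The last step explains why no critical point condition is needed at a source: the fields $v_jz^2$ produce any gradient there.

**Proposition 4 (moment inequality).** *We have*

$$
\delta\le C\|\eta\|\qquad\text{and}\qquad\|\eta\|\le C\int_Md^2\,|\eta| .
$$

*In particular,*

$$
\|\omega-\omega_*\|+\max_j|a_j-p_j|\le C\Lambda . \tag{11}
$$

*Proof.* For $j\le\tau$ we have $a_j=a_j'$. For $j>\tau$, (2) gives $\int_{B_j}(z-a_j)\,\eta=\omega'(B_j)(a_j-a_j')$, and $\omega'(B_j)\to8\pi$. This proves the first bound.

Since $a_j\to p_j$, the linear maps $X\mapsto(T_X(a_j),\nabla T_X(a_j))_j$ converge to $J$. So they have uniformly bounded inverses. Given a test function $\psi$ of norm at most $1$, choose $X$ with $|X|_{\mathcal X}\le C$ such that $\psi-T_X$ and its gradient vanish at every $a_j$. Then $|\psi-T_X|\le Cd^2$ on $M$, and by (8),

$$
\Big|\int\psi\,\eta\Big|\le C\int d^2|\eta|+o(1)\|\eta\|
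$$

uniformly in $\psi$. Taking the supremum and absorbing the last term proves the second bound.

For $\omega'=\omega_*$, (3) gives $\int d^2|\eta|\le C\Lambda+C\delta^2$. Since $\delta^2=o(\|\eta\|)$, (11) follows. ∎

## 4. The parameter $\rho$ determines the scales

By (11), $\omega(B_j)=8\pi\beta_j+O(\Lambda)$. Lemma 1 and (4) then give

$$
G\omega=8\pi\sum_j\beta_jG(\cdot,a_j)+O(\theta). \tag{12}
$$

For fixed $R\ge2$, (1) and (12) show that on the circle $|z-a_j|=R\varepsilon_j$,

$$
\omega(z)=t\,(R\varepsilon_j)^{-2\beta_j-2}\exp\big(f_j(0)+O(R^{-\gamma})+o(1)\big).
$$

Compare this with (P2), let $k\to\infty$, and then let $R\to\infty$. We obtain $te^{f_j(0)}\varepsilon_j^{-2\beta_j}\to8\beta_j^2$. Multiplying $\varepsilon_j$ by $1+o(1)$ preserves all the estimates above, so from now on we take

$$
8\beta_j^2\,\varepsilon_j^{2\beta_j}=t\,e^{f_j(0)} . \tag{13}
$$

By Lemma 3 there is a field $Y\in\mathcal X$ with $T_Y(p_j)=1$ and $\nabla T_Y(p_j)=0$ for all $j$. The proof of that lemma shows that its coefficients satisfy $v_j=0$ for $j>\tau$ and $\lambda_j=-1/(2\beta_j)$ for all $j$. Put

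$$
F=1-T_Y .
$$

By (10), and because $\Delta(Y\cdot\nabla f_j)(0)=2\lambda_j\Delta f_j(0)$,

$$
F(p_j)=0,\qquad\nabla F(p_j)=0,\qquad\Delta F(p_j)=\Delta f_j(0)/\beta_j . \tag{14}
$$

Since $Y$ vanishes on $\mathbf p$, we have $T_Y=A_Y+Y\cdot\nabla\Phi$ away from $\mathbf p$. That is,

$$
FHe^\Phi=He^\Phi-\operatorname{div}_g(He^\Phi Y). \tag{15}
$$

Let $\Gamma(t)$ be $t^{1/\beta}$, $t\log(1/t)$ or $t$ in cases (I), (II) or (III) respectively. In every case $\Lambda^2=o(\Gamma(t))$.

The following computation will be used twice, once for a single solution and once for a difference.

**Lemma 5.** *Let either $W_j=1$ for all $j$, or $W_j=Z_j$ for all $j$. Let $\zeta=\zeta_k$ be uniformly bounded Borel functions on $M$ such that $\zeta(a_j+\varepsilon_jy)\to W_j(y)$ locally uniformly whenever $\beta_j=\beta$. If $\beta\le1$, assume also that $|\zeta-1|\le C\theta$. Then*

$$
\int_MF\zeta\,\omega=(\kappa+o(1))\,\Gamma(t),
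$$

*where $\kappa\ne0$ depends only on $M,H,\mathbf p$ and the choice of $W$.*

*Proof.* **The case $\beta>1$.** By (14) and (11), $|F|\le C(d^2+\Lambda^2)$. By (3), the region outside the discs with $\beta_j=\beta$ contributes $o(t^{1/\beta})$.

If $\beta_j=\beta$, then $a_j=p_j$, the function $|y|^2U_j$ is integrable, and $U_jW_j$ is radial. Dominated convergence and (14) give

$$
\varepsilon_j^{-2}\int_{B_j}F\zeta\,\omega\to\frac{\Delta f_j(0)}{4\beta}\,I,\qquad I=\int_{\mathbb R^2}|y|^2U_jW_j\,dy .
$$

Clearly $I>0$ if $W_j=1$. The inversion $y\mapsto y/|y|^2$ preserves $U_j\,dy$ and changes the sign of $Z_j$. So for $W_j=Z_j$,
$$I=\int_{|y|>1}(|y|^2-|y|^{-2})U_jZ_j\,dy>0.$$
By (13), the claim holds with $\kappa=(8\beta^2)^{-1/\beta}IL/(4\beta)$.

**The case $\beta\le1$.** Now (11) gives $|a_j-p_j|\le Ct\ell=o(\varepsilon_j)$ for $j>\tau$. Fix $R\ge2$, and put $r_j=R\varepsilon_j$ and $M_R=M\setminus\bigcup_j\{|z|<r_j\}$. Below, the constants in $O(\cdot)$ do not depend on $R$.

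The disc $\{|z|<r_j\}$ contributes $O(r_j^2)=o(t)$ if $\beta_j<1$. If $\beta_j=1$, it contributes

$$
\varepsilon_j^2\Big(\frac{\Delta f_j(0)}4\int_{|y|<R}|y|^2U_jW_j\,dy+o(1)\Big).
$$

By (13), these discs together contribute $t(C_RL+o(1))$, where $C_R$ depends only on $R$ and $W$.

On $M_R$, the function $\theta$ is bounded and $G(\cdot,a_j)-G(\cdot,p_j)=O(\theta)$. So (12) gives $\zeta\omega=tHe^\Phi(1+O(\theta))\,dV$ there. Since $|F|He^\Phi\le C|z|^{-2}$ in each $B_j$,

$$
\int_{M_R}|F|He^\Phi\theta\,dV=O(R^{-\gamma})+o(1).
$$

By (15) and the divergence theorem, with $z=r_je^{i\varphi}$ on the $j$-th circle,

$$
\begin{aligned}
\int_{M_R}FHe^\Phi dV&=\int_{M_R}He^\Phi dV+\sum_jr_j^{-2\beta_j}\int_0^{2\pi}\Big(\operatorname{Re}(v_jz)-\frac1{2\beta_j}\Big)e^{f_j(z)}d\varphi\\
&=\mathcal D(r_1,\dots,r_m)-\frac\pi4L+o(1).
\end{aligned}
$$

The second line is Taylor's formula. The linear terms have mean zero. The quadratic terms survive in the limit only for $j>\tau$, where $v_j=0$ and $\nabla f_j(0)=0$. Altogether,

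$$
\frac1t\int_MF\zeta\,\omega=\mathcal D(r_1,\dots,r_m)+\Big(C_R-\frac\pi4\Big)L+O(R^{-\gamma})+o(1). \tag{16}
$$

The mean of $e^{f_j}$ over $|z|=r$ is $e^{f_j(0)}+\frac{r^2}4\Delta(e^{f_j})(0)+O(r^3)$. Integrating in $r$ and using (9), we find that for arbitrary radii tending to zero,

$$
\mathcal D(r_1,\dots,r_m)=\frac\pi2\sum_{j>\tau}e^{f_j(0)}\Delta f_j(0)\log\frac1{r_j}+\text{const}+o(1). \tag{17}
$$

By (13), our radii are $r_j=\frac{R\sqrt t}{8}(8e^{f_j(0)})^{1/2}$ for $j>\tau$. In case (II), (16) and (17) give the claim with $\kappa=\pi L/4$. In case (III), (17) shows that $\mathcal D(r_1,\dots,r_m)\to D$. Letting $k\to\infty$ and then $R\to\infty$ in (16) gives the claim with $\kappa=D$. ∎

Apply (8) with $X=Y$ and $\omega'=\omega_*$. Using (11), the identity $\int F\omega_*=0$, and Lemma 5 with $\zeta=1$, we obtain

$$
\rho-\rho_*=\int(F+T_Y)\,(\omega-\omega_*)=\int F\omega+O(\Lambda^2)=(\kappa+o(1))\,\Gamma(t). \tag{18}
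$$

## 5. Proof of the Theorem

Let $\omega,\omega'$ correspond to the two sequences. Suppose that $\eta=\omega-\omega'\ne0$ along a subsequence. We pass to further subsequences freely.

Since $\rho=\rho'$, (18) gives $\Gamma(t')/\Gamma(t)\to1$. Hence $t'/t\to1$, and $\varepsilon_j'/\varepsilon_j\to1$ by (13). Put

$$
c=\log(t/t')\to0,\qquad \xi=\log(\omega/\omega')=c+G\eta .
$$

Since $\eta(M)=0$,

$$
-\Delta_g\xi\,dV=\eta=(1-e^{-\xi})\,\omega . \tag{19}
$$

By (P1), $\xi$ is uniformly bounded outside $B$. By (P2), the property

$$
\sup_{B_j}|\xi|\le C,\qquad \xi(a_j+\varepsilon_j\,\cdot)\to0\ \text{ locally uniformly} \tag{20}
$$

holds for every $j\le\tau$. It holds for $j>\tau$ as well if $\delta=o(\sqrt t)$. When $\beta\ge2$, this does not follow from (11): the regular bubbles of the two solutions might be further apart than their width. Step 1 deals with this possibility.

### Step 1. Choosing where to normalize

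Let $B_+$ be the union of the discs $B_j$ with $\alpha_j>0$. Put

$$
S_+=\sup_{B_+}|\xi|,\qquad \sigma=\min\big(1,\sup_M|\xi|\big)>0,
$$

with $S_+=0$ if $B_+$ is empty. We have $|\eta|\le CS_+\omega$ on $B_+$, and $|\eta|\le\sigma(\omega+\omega')$ everywhere. By (3) for both solutions and the bound $\delta\le C\|\eta\|$,

$$
\int_{M\setminus B_+}d^2|\eta|\le C\sigma t\ell+C\delta^2=C\sigma t\ell+o(\|\eta\|). \tag{21}
$$

Proposition 4 now yields

$$
\|\eta\|\le C(\Lambda S_++\sigma t\ell).
$$

We choose a set $E$ according to which term dominates. Along a subsequence, one of the following holds.

- **Case A: $\Lambda S_+/(\sigma t\ell)\to\infty$.** Put $E=B_+$. This case can occur only when $\beta>1$.
- **Case B: $\Lambda S_+\le C\sigma t\ell$.** Put $E=M$. Here $\|\eta\|\le C\sigma t\ell$. So $\delta=o(\sqrt t)$, and (20) holds for all $j$.

Let $S=\sup_E|\xi|>0$. In both cases (20) holds for every $B_j\subset E$, and

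$$
S\le C,\qquad|\eta|\le CS\,\omega\ \text{ on }E,\qquad\|\eta\|+\sigma t\ell\le C\Lambda S . \tag{22}
$$

We claim that

$$
\int_EF\,\eta=o(S\,\Gamma(t)). \tag{23}
$$

Since $\eta(M)=0$, estimates (8), (11) and (22) give

$$
\int_MF\,\eta=-\int_MT_Y\,\eta=O(\Lambda^2S)=o(S\,\Gamma(t)).
$$

This settles Case B.

In Case A we must also bound the integral over $M\setminus B_+$. On each disc $B_j\not\subset B_+$, subtract from $F$ its affine Taylor polynomial at $a_j$. By (14), the coefficients of these polynomials tend to zero, so they contribute $o(\|\eta\|)$. What remains is $O(d^2)$ on $M\setminus B_+$. By (21),

$$
\int_{M\setminus B_+}F\,\eta=O(\sigma t\ell)+o(\|\eta\|)=o(\Lambda S).
$$

Since $\Lambda\asymp\Gamma(t)$ when $\beta>1$, this proves (23).

### Step 2. A bound away from the bubble cores

We claim that

$$
|\xi-c|\le CS\,\theta\quad\text{on }E. \tag{24}
$$

For $x\in E$, split the integral $\xi(x)-c=\int G(x,y)\,\eta(dy)$ into three kinds of terms.

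- A disc $B_j\subset E$ contributes $\eta(B_j)G(x,a_j)+O(S\theta(x))$ by Lemma 1, and $|\eta(B_j)|\le C\|\eta\|$.
- A disc $B_j\not\subset E$ contributes $O(\|\eta\|)$, because $G(x,\cdot)$ is then bounded in $C^2(B_j)$.
- The set $M\setminus B$ contributes $O(\sigma t)$, by Lemma 1 for both solutions.

By (22) and (4), each contribution is $O(S\theta(x))$. This proves (24).

### Step 3. The rescaled limits

Evaluate (24) on the boundary of a disc in $E$, where $\theta\to0$. This shows that $c/S$ is bounded, so we may assume $c/S\to b$.

For $B_j\subset E$ let $\phi_j(y)=\xi(a_j+\varepsilon_jy)/S$. Then $|\phi_j|\le1$. By (19), (20) and (P2),

$$
-\Delta\phi_j=(1+o(1))\,U_j\phi_j,
$$

with $o(1)$ uniform on bounded sets. Since $U_j\in L^p$ for some $p>1$, elliptic estimates give a locally uniformly convergent subsequence. By Lemma 2 its limit is

$$
bZ_j+\frac{\mathbf e_j\cdot y}{1+|y|^2},\qquad \mathbf e_j=0\ \text{ for }j\le\tau .
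$$

The coefficient of $Z_j$ equals $b$ because, by (24), the limit tends to $b$ at infinity.

If $j>\tau$ and $B_j\subset E$, we are in Case B. Then $\|\eta\|\le CSt\ell=o(S\varepsilon_j)$. Since $|y|U_j\in L^1$, dominated convergence gives

$$
0=\lim\frac1{S\varepsilon_j}\int_{B_j}(z-a_j)\,\eta=\frac{\mathbf e_j}2\int_{\mathbb R^2}\frac{|y|^2U_j}{1+|y|^2}\,dy .
$$

So $\mathbf e_j=0$. Thus $\phi_j\to bZ_j$ for every $B_j\subset E$.

Moreover $b\neq0$. Otherwise, for each fixed $R$, we would have $\xi/S\to0$ uniformly on the discs $|z-a_j|\le R\varepsilon_j$ contained in $E$. On the rest of $E$, (24) would give $|\xi|/S\le CR^{-\gamma}+o(1)$. For large $R$ this contradicts $\sup_E|\xi|=S$.

### Step 4. The contradiction

We have $1-e^{-c}=(b+o(1))S$ with $b\ne0$. Define

$$
\zeta=\frac{1-e^{-\xi}}{1-e^{-c}}\ \text{ on }E,\qquad\zeta=0\ \text{ on }M\setminus E .
$$

These functions are uniformly bounded. The set $E$ contains every disc with $\beta_j=\beta$, and on such a disc $\zeta(a_j+\varepsilon_j\,\cdot)\to Z_j$ by Step 3. If $\beta\le1$, then $E=M$, and (24) gives $|\zeta-1|\le C\theta$.

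So Lemma 5 applies with $W_j=Z_j$. Together with (19) it gives

$$
\int_EF\,\eta=(1-e^{-c})\int_MF\zeta\,\omega=(b\kappa+o(1))\,S\,\Gamma(t),\qquad b\kappa\ne0 .
$$

This contradicts (23). Hence $\omega_k=\omega_k'$ for all large $k$. Since $w=G\omega$, it follows that $\nu_k=\nu_k'$. ∎
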